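\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sech}{\operatorname{sech}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Stability and a sharp area bound for charged rotating marginally outer trapped three-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

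\begin{abstract}
In \cite{H}, S.~Hollands bounded the area of a stable, bi-axisymmetric marginally outer trapped surface in five-dimensional vacuum from below by its angular momenta. In \cite{AKK}, electric charge was included for minimal supergravity, using the hidden symmetry of that theory. Here we obtain the sharp area--angular momentum--charge inequality for three-spheres in pure Einstein--Maxwell theory, which lacks that symmetry. The bound has two regimes, and for nonzero charge it is attained only by the horizons recently found by Colling and Liu. Finally, we show that the extremal Myers--Perry horizon with unequal spins has no charged bi-axisymmetric deformation.
\end{abstract}

\section{Introduction}

A black hole that carries much charge or angular momentum cannot be small. In four spacetime dimensions, a stable axisymmetric marginally outer trapped surface (MOTS) has area at least $4\pi\sqrt{4\cJ^2+\cQ^4}$, and the extremal Kerr--Newman horizon attains this value \cite{DR,JRD,GJR}.

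Behind this bound is a stability inequality that keeps the rotational part of the normal connection of the surface. Jaramillo, Reiris, and Dain \cite{JRD} derived it from an axisymmetric notion of stability. Galloway and Mendes \cite{GM} observed that the principal eigenfunction of the stability operator inherits the symmetry of the surface, so that ordinary stability is enough. They used this to prove an upper area bound and a splitting theorem for two-spheres. Their observation is our starting point.

In five dimensions a horizon can rotate in two planes. For vacuum, Hollands \cite{H} proved that $|\Sigma|\ge8\pi\sqrt{|\cJ_1\cJ_2|}$, and Yazadjiev \cite{Y} obtained bounds of the same kind in Einstein--Maxwell--dilaton theory. Alaee, Khuri, and Kunduri \cite{AKK} found the sharp inequality with charge in minimal supergravity. These proofs compare the horizon with a geodesic in a nonpositively curved symmetric space.

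Pure Einstein--Maxwell theory does not reduce to such a space. Its analogue of the Kerr--Newman solution is not known in closed form, and until recently neither was any charged spherical extremal horizon with two independent spins (see \cite{KL2,CL}). Horowitz and Santos \cite{HS} constructed such horizons numerically and noticed that they obey two simple entropy relations. Colling and Liu \cite{CL} then found two explicit families obeying the same relations. Contrary to what was expected of a Kerr--Newman horizon, their solutions do not reduce to the Myers--Perry horizon as the charge tends to zero.

Two questions arise. What is the least area of a stable MOTS with given charge and angular momenta? And is there another charged family, which does contain the Myers--Perry horizons?

We answer both for bi-axisymmetric three-spheres. Put
\begin{equation}\label{eq:qj}
q=2\pi^2\Big(\frac{2|\cQ|}{\sqrt3\,\pi}\Big)^{3/2},\qquad j=4\pi\sqrt{|\cJ_1\cJ_2|},
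\end{equation}
so that $q$ is the area of the extremal Reissner--Nordstr\"om horizon of charge $\cQ$. We prove the sharp inequality
\begin{equation}\label{eq:main}
|\Sigma|\ \ge\
\begin{cases}
2j&\text{if } q\le j,\\[1mm]
q+j^2/q&\text{if } q>j,
\end{cases}
\end{equation}
and show that, for $\cQ\ne0$, equality holds only on Colling--Liu horizons. The answer to the second question is negative.

The first line of \eqref{eq:main} is a bound of the type found in \cite{H,Y}, and we claim no novelty for it. The second line, the charged equality cases, and the nonexistence theorem are, to our knowledge, new. The main step is to add to the horizon a fictitious second magnetic field, adapted to a suitably balanced Killing vector.

\medskip

Section~\ref{sec:prelim} fixes the definitions. In Section~\ref{sec:stability}, we carry the argument of \cite{GM} over to two Killing fields and reduce stability to a one-dimensional inequality. Section~\ref{sec:calibration} contains the two lemmas on which the proof rests. The main result (Theorem~\ref{thm:main}) is stated and proved in Section~\ref{sec:main}. In Section~\ref{sec:horizons}, we turn to extremal horizons, verify sharpness, and answer the second question (Theorem~\ref{thm:MP}).

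\section{Preliminaries}\label{sec:prelim}

Let $(M^4,g,K)$ be an initial data set, with
\[
\mu=\tfrac12\big(R_g-|K|^2+(\tr K)^2\big),\qquad J=\div\big(K-(\tr K)g\big).
\]
Let $\Sigma^3\subset M$ be a closed connected hypersurface with unit normal $\nu$, induced metric $\gamma=\langle\,,\rangle$, and second fundamental form $A$. We call its volume $|\Sigma|$ the area. Set $\chi^+=K|_\Sigma+A$. Then $\Sigma$ is a \emph{MOTS} if $\tr\chi^+=0$. Its stability operator is
\[
Lu=-\Delta u+2\langle X,\nabla u\rangle+(Q-|X|^2+\div X)u,\qquad
Q=\tfrac12R_\Sigma-(\mu+J(\nu))-\tfrac12|\chi^+|^2,
\]
where $X$ is dual to $K(\nu,\cdot)|_\Sigma$. By \cite{AMS}, $L$ has a real principal eigenvalue $\lambda_1(L)$, whose eigenspace is spanned by a positive function. The MOTS is \emph{stable} if $\lambda_1(L)\ge0$.

Suppose that the data lie in a spacetime with Maxwell field $F$, with future unit normal $n$. On $\Sigma$ we then have the function $E=F(n,\nu)$ and the closed two-form $B=F|_\Sigma$. We write $|B|^2=\frac12B_{ab}B^{ab}$. For the Lagrangian $R-F_{ab}F^{ab}$, the Maxwell field contributes
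\[
E^2+|B|^2+\big|F(n+\nu,\cdot)|_\Sigma\big|^2
\]
to $\mu+J(\nu)$. If the remaining matter obeys the dominant energy condition, it follows that
\begin{equation}\label{eq:DEC}
\mu+J(\nu)\ge E^2+|B|^2\quad\text{on }\Sigma.
\end{equation}
For the area bound, we use only \eqref{eq:DEC} and $dB=0$.

We call $\Sigma$ a \emph{bi-axisymmetric three-sphere} if it is diffeomorphic to $S^3\subset\mathbb{C}^2$ in such a way that the standard torus action preserves $\gamma$, $X$, $Q$, $E$, and $B$. The invariance is automatic if the action extends to the ambient data. Let $\eta_1,\eta_2$ be the $2\pi$-periodic generators that each vanish on a circle, and let $\ft\cong\R^2$ be their span over the constants.

Write $B=dC$, with $C$ a smooth invariant one-form. The \emph{charge} and \emph{angular momenta} of $\Sigma$ are
\[
\cQ=\frac1{4\pi}\int_\Sigma E,\qquad
\cJ_i=\frac1{8\pi}\int_\Sigma\big(\langle X,\eta_i\rangle+2E\,C(\eta_i)\big).
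\]
They do not depend on the choice of $C$. The second term in $\cJ_i$ is the usual electromagnetic correction, which makes the Komar integral conserved in electrovacuum. We define $q$ and $j$ by \eqref{eq:qj}.

\section{Stability of bi-axisymmetric MOTS}\label{sec:stability}

Away from the two exceptional circles, let $X^\eta$ be the orthogonal projection of $X$ onto the span of $\eta_1$ and $\eta_2$. The first result is the stability inequality of \cite{GM}, for a torus in place of a circle (compare \cite{GS,JRD,H}).

\begin{proposition}\label{prop:stability}
Let $\Sigma$ be a MOTS that is a bi-axisymmetric three-sphere. For every smooth invariant function $f$,
\[
\int_\Sigma\big(\lambda_1(L)+|X^\eta|^2\big)f^2\le\int_\Sigma\big(|\nabla f|^2+Qf^2\big).
\]
\end{proposition}

\begin{proof}
Let $u>0$ be a principal eigenfunction. Its translates under the torus are principal eigenfunctions with the same integral, so they equal $u$. Thus $Y=X-\nabla\ln u$ splits orthogonally as $X^\eta+Y^\perp$, with $Y^\perp$ normal to the orbits. Multiply the identity
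\begin{equation}\label{eq:Y}
Lu/u=\div Y-|Y|^2+Q
\end{equation}
by $f^2$ and integrate. Since $\nabla f$ is also normal to the orbits,
\[
\lambda_1(L)\int_\Sigma f^2=\int_\Sigma\Big(|\nabla f|^2+(Q-|X^\eta|^2)f^2-|\nabla f+fY^\perp|^2\Big).\qedhere
\]
\end{proof}

We next introduce the coordinate and the test function used in \cite{H}. Let $s$ be the distance from the circle $\{\eta_1=0\}$. Then
\[
\gamma=ds^2+G_{ij}(s)\,d\phi^id\phi^j,\qquad \eta_i=\partial_{\phi^i}.
\]
Near $s=0$ the $G_{ij}$ are smooth and even, with $G_{11}=s^2+O(s^4)$, $G_{12}=O(s^2)$, and $G_{22}(0)>0$. The same holds at the other circle, with the indices exchanged. Put
\[
y=\sqrt{\det G},\qquad a=\frac{|\Sigma|}{2\pi^2},
\]
and define $t\in\R$ by $\int_0^sy\,ds=\frac a4(1+\tanh t)$. A prime will denote $d/dt$, and integrals with respect to $dt$ without limits are taken over $\R$. We have
\[
N:=s'=\frac{a\sech^2t}{4y}.
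\]
Near $s=0$ we have $\int_0^sy\,ds\sim\frac12y|\eta_1|$, and similarly at the other circle. Hence
\begin{equation}\label{eq:ends}
y|\eta_1|\sim a\,e^{2t}\quad(t\to-\infty),\qquad y|\eta_2|\sim a\,e^{-2t}\quad(t\to+\infty),
\end{equation}
and $y$ and $N$ are both comparable to $e^{-|t|}$.

We regard $G(t)$ as an inner product on $\ft$, and use it for norms and for the operations $\flat$ and $\sharp$. Set
\[
\ell=\tfrac12G^{-1}G',\qquad h=\tr\ell=y'/y.
\]
Note that $h\to\pm1$ as $t\to\mp\infty$. The fields on $\Sigma$ are recorded by covectors $w,\psi,b\in\ft^*$ and a scalar $v$:
\begin{equation}\label{eq:fields}
w_i=2N\langle X,\eta_i\rangle,\qquad v=2NE,\qquad \psi_i=-2C(\eta_i),\qquad b=\psi'.
\end{equation}
Then $|w|=2N|X^\eta|$ and $|b|=2N|B|$, so that
\begin{equation}\label{eq:admissible}
|w|+|v|+|b|=O(e^{-|t|}),\qquad \psi_1(-\infty)=0=\psi_2(+\infty).
\end{equation}
Finally, define
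\begin{gather}
\cL=\tfrac12h^2+\tfrac12|\ell|^2+\tfrac14\big(|w|^2+|v|^2+|b|^2\big),\label{eq:L}\\
\omega(t)=\int_{-\infty}^ty\,v\,dt,\qquad \zeta(t)=\int_{-\infty}^ty\,(w-v\cdot\psi)\,dt,\label{eq:potentials}
\end{gather}
and write $\omega_\infty=\omega(+\infty)$ and $z_i=\zeta_i(+\infty)$. The area element integrates over an orbit to $4\pi^2yN\,dt$. Therefore $\omega_\infty=2\cQ/\pi$ and $z_i=4\cJ_i/\pi$, and
\begin{equation}\label{eq:hats}
\hat q:=\frac q{2\pi^2}=\Big(\frac{|\omega_\infty|}{\sqrt3}\Big)^{3/2},\qquad
\hat\jmath:=\frac j{2\pi^2}=\frac12\sqrt{|z_1z_2|}.
\end{equation}

\begin{proposition}\label{prop:1d}
Let $\Sigma$ be a stable MOTS that is a bi-axisymmetric three-sphere and satisfies \eqref{eq:DEC}. Then
\[
\int(\cL-1)\,dt\le0.
\]
Equality implies that $\chi^+=0$, $\lambda_1(L)=0$, and \eqref{eq:DEC} is an equality.
\end{proposition}

\begin{proof}
The function $f=(\sech t)/y$ is smooth and positive on $\Sigma$. It satisfies $f^2y/N=4/a$ and $f'/f=-\tanh t-h$. The scalar curvature is
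\[
R_\Sigma=-2y_{ss}/y+N^{-2}(h^2-|\ell|^2).
\]
Integrating by parts produces the boundary term $-[f^2y_s]=8/a$. Hence
\begin{align*}
\frac a{16\pi^2}\int_\Sigma\Big(|\nabla f|^2+\frac12R_\Sigma f^2\Big)
&=2+\int\Big((\tanh t+h)^2-2h(\tanh t+h)+\frac{h^2-|\ell|^2}2\Big)dt\\
&=\int\Big(1-\frac12h^2-\frac12|\ell|^2\Big)dt.
\end{align*}
Also,
\[
\frac a{16\pi^2}\int_\Sigma\big(|X^\eta|^2+E^2+|B|^2\big)f^2=\frac14\int\big(|w|^2+|v|^2+|b|^2\big)dt.
\]
Both claims now follow from Proposition~\ref{prop:stability} and \eqref{eq:DEC}.
\end{proof}

\section{Calibration and balancing lemmas}\label{sec:calibration}

In this section the metric $\gamma$ is fixed, but the fields need not be those of $\Sigma$, and there may be several Maxwell fields. Given $d\ge1$, call smooth functions
\[
w(t)\in\ft^*,\qquad v(t)\in\R^d,\qquad \psi(t)\in\R^d\otimes\ft^*
\]
\emph{admissible} if \eqref{eq:admissible} holds with $b=\psi'$. We define $\cL$, $\omega$, $\zeta$, and $z_i$ as before, the dot in \eqref{eq:potentials} being the inner product of $\R^d$.

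We say that the metric and fields are in \emph{normal form} if the following holds. There are constants $t_0$, $m>0$, $A_1>0$, $A_2\neq0$, $w_0\in\R$, and $v_0,b_0\in\R^d$, and a $G(t)$-orthonormal basis $n_1,n_2$ of $\ft$ with $n_2$ constant, such that, with $\tau=t-t_0$,
\begin{equation}\label{eq:normal}
\begin{gathered}
\eta_1=A_1\big(\sech\tau\,n_1+\sqrt m\,(1+\tanh\tau)\,n_2\big),\\
\eta_2=A_2\big(-\sech\tau\,n_1+\sqrt m\,(1-\tanh\tau)\,n_2\big),\\
w=w_0\sech\tau\,n_2^\flat,\qquad v=v_0\sech\tau,\qquad b=b_0\sech\tau\,n_1^\flat .
\end{gathered}
\end{equation}

The inequality in the next lemma is the Kaluza--Klein form of the geodesic comparison in \cite{H,Y}, which takes place in the symmetric space $SL(d+3,\R)/SO(d+3)$ of Maison \cite{Ma}. We prove it with an explicit Busemann function, because this also determines the case of equality.

\begin{lemma}[Calibration lemma]\label{lem:cal}
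All admissible fields satisfy
\begin{equation}\label{eq:cal}
|z_1z_2|\le a^2\exp\int(\cL-1)\,dt.
\end{equation}
If equality holds, then either $v\equiv0$ and $\psi\equiv0$, or the normal form holds with $v_0\ne0$ and
\[
m=2-|v_0|^2,\qquad w_0=-\varepsilon\sqrt m,\qquad b_0=\varepsilon v_0,\qquad\varepsilon=\pm1.
\]
\end{lemma}

\begin{proof}
Let $Z=\zeta+\omega\cdot\psi$, so that $Z'=yw+\omega\cdot b$. In $\R\oplus\R^d\oplus\ft^*$, consider the vectors and the symmetric operator
\begin{equation}\label{eq:P}
U=(y,\ \omega,\ Z),\qquad W=(-\zeta_1/y,\ -\psi_1,\ \eta_1^\flat),\qquad
P=\begin{pmatrix}2h&v&w^\sharp\\ v&0&b^\sharp\\ w&b&-2\ell\end{pmatrix}.
\end{equation}
Then $\langle U,W\rangle=0$ and $|P|^2=8\cL$. Differentiation gives
\begin{align*}
\tfrac12(|U|^2)'&=hy^2+y\,v\cdot\omega+y\langle w,Z\rangle+\langle\omega\cdot b,Z\rangle-\langle\ell Z,Z\rangle=\tfrac12\langle PU,U\rangle,\\
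\tfrac12(|W|^2)'&=-h\frac{\zeta_1^2}{y^2}+\frac{\zeta_1}y(w_1-v\cdot\psi_1)+\psi_1\cdot b_1+\langle\ell\eta_1,\eta_1\rangle=-\tfrac12\langle PW,W\rangle.
\end{align*}
The largest and smallest eigenvalues of $P$ differ by at most $\sqrt2\,|P|$. Therefore
\begin{equation}\label{eq:growth}
\big(\ln(|U||W|)\big)'\le\frac{|P|}{\sqrt2}=2\sqrt{\cL}\le1+\cL.
\end{equation}

As $t\to-\infty$, \eqref{eq:admissible} shows that $\omega$, $\psi_1$, and $\zeta_2$ are $O(e^{2t})$, and that $\zeta_1=O(e^{3t})$. Thus $|U|\sim y$ and $|W|\sim|\eta_1|$. By \eqref{eq:ends}, $e^{-2t}|U||W|\to a$.

As $t\to+\infty$, we use $|U|\ge|Z_2|/|\eta_2|$, $|W|\ge|\zeta_1|/y$, and $Z_2\to z_2$. They give
\[
\liminf e^{-2t}|U||W|\ge|z_1z_2|/a.
\]
Integrating \eqref{eq:growth} now proves \eqref{eq:cal}.

\paragraph{The case of equality.}
Here \eqref{eq:growth} is an equality for all $t$. Hence $\cL\equiv1$, both $|U|$ and $|W|$ are constant multiples of $e^t$, and
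\begin{equation}\label{eq:rank2}
P=2\big(\hat U\otimes\hat U-\hat W\otimes\hat W\big),
\end{equation}
where $\hat U=U/|U|=(U_0,U_1,U_2)$ and $\hat W=W/|W|=(W_0,W_1,W_2)$. Differentiating the definitions, and using the first two rows of $P\hat W=-2\hat W$, we find
\begin{equation}\label{eq:odes}
\begin{aligned}
U_0'&=(h-1)U_0,&\qquad U_1'&=vU_0-U_1,\\
W_0'&=(h+1)W_0,& W_1'&=vW_0+W_1.
\end{aligned}
\end{equation}
The middle block of \eqref{eq:rank2} says that $U_1\otimes U_1=W_1\otimes W_1$. If $U_1\equiv0$, then \eqref{eq:rank2} gives $v\equiv0$ and $b\equiv0$, and so $\psi\equiv0$.

Otherwise, take a maximal interval on which $U_1\ne0$. There $W_1=-\varepsilon U_1$ with a fixed sign $\varepsilon$, and \eqref{eq:rank2} gives $v=2(U_0+\varepsilon W_0)U_1$. So $U_1$ solves a linear homogeneous equation, and the interval is all of $\R$.

Comparing the equations for $U_1$ and $W_1$ gives $2U_1=(U_0+\varepsilon W_0)v$. Thus $(U_0+\varepsilon W_0)^2=1$, and the limit at $-\infty$ shows that $U_0+\varepsilon W_0=1$. By \eqref{eq:odes}, $\varepsilon W_0/U_0$ is a constant multiple of $e^{2t}$. The constant is positive, because $U_0>0$ and $U_0\to0$ at $+\infty$. Write this ratio as $r^2$, where $r=e^\tau$ and $\tau=t-t_0$. Solving for $U_1$, we obtain
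\[
U_0=\frac1{1+r^2},\qquad W_0=\frac{\varepsilon r^2}{1+r^2},\qquad U_1=-\varepsilon W_1=\frac{v_0\,r}{1+r^2}
\]
for some constant $v_0\ne0$.

Set $m=2-|v_0|^2$. Since $\hat U$ and $\hat W$ are orthonormal, the vectors $(1+r^2)U_2$ and $(1+r^2)W_2$ have squared norms $mr^2+r^4$ and $1+mr^2$, and inner product $\varepsilon(1-m)r^2$. The norm $|\eta_1|=|W||W_2|$ has a positive limit at $+\infty$, so $m>0$. There is therefore a unique orthonormal basis $n_1(t),n_2(t)$ with
\[
U_2=\varepsilon\,\frac{r^2n_1^\flat-\sqrt m\,r\,n_2^\flat}{1+r^2},\qquad
W_2=\frac{n_1^\flat+\sqrt m\,r\,n_2^\flat}{1+r^2}.
\]
This gives the formula for $\eta_1$ in \eqref{eq:normal}. Substituting into \eqref{eq:rank2} gives the stated formulas for $w$, $v$, and $b$, together with
\[
\ell n_1=-\tanh\tau\,n_1+\tfrac12\sqrt m\sech\tau\,n_2,\qquad \ell n_2=\tfrac12\sqrt m\sech\tau\,n_1.
\]

The derivative of an orthonormal basis is given by $-\ell$ plus a skew operator, and the condition $\eta_1'=0$ determines that operator. The choice
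\[
n_1'=\tanh\tau\,n_1-\sqrt m\sech\tau\,n_2,\qquad n_2'=0
\]
meets both requirements, so $n_2$ is constant. Finally, the constant vector $2\sqrt m\,n_2-\eta_1/A_1$ has norm tending to zero at $+\infty$. It is thus a multiple of $\eta_2$, which completes \eqref{eq:normal}.
\end{proof}

The charge does not appear in \eqref{eq:cal}. To detect it, we apply the lemma with a second magnetic field, which we are free to choose. Let $\psi$ and $b$ again be the fields \eqref{eq:fields} of $\Sigma$, and put
\[
\cE=\int\Big(\frac12h^2+\frac12|\ell|^2+\frac14|b|^2-1\Big)dt,\qquad I=\int y^2dt.
\]
For $k=\kappa\eta_1+\kappa^{-1}\eta_2$ with $\kappa>0$, put
\[
I_\pm=\int|k|^{\pm2}y^2dt.
\]

\begin{lemma}[Balancing lemma]\label{lem:bal}
For every $\sigma>0$ there is $\kappa>0$ such that
\begin{equation}\label{eq:bal}
\cG:=I_++\int\psi(k)^2y^2dt+4\sigma II_-\ \le\ a^2e^{\cE+1+\sigma}.
\end{equation}
If equality holds, then $\eta_1$, $\eta_2$, and $b$ have the form \eqref{eq:normal}, the vector $k$ is a multiple of $n_2$, and
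\begin{equation}\label{eq:baleq}
m=\frac{2I_+}{\cG},\qquad b_0^2=\frac2{\cG}\int\psi(k)^2y^2dt.
\end{equation}
\end{lemma}

\begin{proof}
Given $\kappa$, define
\[
\Phi(t)=\frac1{I_-}\int_{-\infty}^t\frac{y^2}{|k|^2}\,dt,\qquad
\kappa\,\tilde\psi_1=2\sqrt{\sigma I_-}\;\Phi,\qquad
\kappa^{-1}\tilde\psi_2=2\sqrt{\sigma I_-}\;(1-\Phi).
\]
The covector with components $(\kappa^{-1},-\kappa)$ has norm $|k|/y$. Hence
\[
\tilde\psi(k)^2=4\sigma I_-,\qquad\frac14\int|\tilde\psi'|^2dt=\sigma,
\]
and the $\R^2$-valued potential $\Psi=(\psi,\tilde\psi)$ satisfies the conditions in \eqref{eq:admissible}. Let
\[
\cG_{ij}=\int(G_{ij}+\Psi_i\cdot\Psi_j)\,y^2dt,\qquad\text{so that}\qquad\cG=\cG_{ij}k^ik^j.
\]

We claim that $\kappa$ can be chosen so that
\begin{equation}\label{eq:balanced}
\kappa^2\cG_{11}=\kappa^{-2}\cG_{22}.
\end{equation}
Taking wedge products with $\eta_2$ and $\eta_1$ gives $|k||\eta_2|\ge\kappa y$ and $|k||\eta_1|\ge y/\kappa$. Thus $I_-\le\int|\eta_1||\eta_2|\,dt$, which is finite and independent of $\kappa$. So the contribution of $\tilde\psi$ to each side of \eqref{eq:balanced} is bounded in $\kappa$. The left side minus the right side is continuous in $\kappa$, and it tends to $+\infty$ as $\kappa\to\infty$ and to $-\infty$ as $\kappa\to0$. This proves the claim.

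For this $\kappa$, apply Lemma~\ref{lem:cal} with $d=2$ to the potential $\Psi$ and the fields
\[
\check w=\frac{2y}{\sqrt{\cG}}\,k^\flat,\qquad \check v=-\frac{2y}{\sqrt{\cG}}\,\Psi(k).
\]
For these, $\int(\cL-1)\,dt=\cE+\sigma+1$ and $\check z_i=2\,\cG_{ij}k^j/\sqrt{\cG}$. By \eqref{eq:balanced},
\[
\kappa\check z_1=\kappa^{-1}\check z_2=\sqrt{\cG}.
\]
So \eqref{eq:cal} becomes \eqref{eq:bal}.

If equality holds, the normal form applies, because $\tilde\psi\not\equiv0$. Integrating $|\check w|^2$ and the square of the first component of $\check v$ gives \eqref{eq:baleq}.
\end{proof}

\section{Main result: The sharp area bound}\label{sec:main}

We first describe the surfaces that occur in the case of equality. For $c_1,c_2,m>0$ and $\theta\in[0,\pi/2]$, let $\varrho=c_1\sin^2\theta+c_2\cos^2\theta$ and
\begin{gather*}\varpi^0=\varrho\,d\theta,\qquad
\varpi^1=\frac{\sin\theta\cos\theta}\varrho\big(c_2^2\,d\phi^1-c_1^2\,d\phi^2\big),\\
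\varpi^2=\frac{\sqrt{mc_1c_2}}\varrho\big(c_2\sin^2\theta\,d\phi^1+c_1\cos^2\theta\,d\phi^2\big).
\end{gather*}
We call $\Sigma$ a \emph{model} if, up to the signs of $\eta_1$ and $\eta_2$,
\begin{equation}\label{eq:model}
\gamma=\sum_{i=0}^2(\varpi^i)^2,\qquad
\big((X^\eta)^\flat,\ E,\ B\big)=\frac{\sqrt{c_1c_2}}{\varrho^2}\big(w_0\,\varpi^2,\ v_0,\ b_0\,\varpi^1\wedge\varpi^0\big),
\end{equation}
where $w_0v_0b_0\le0$ and the constants are of one of two types:
\begin{align*}
\text{type I:}&\qquad w_0^2=1-m,\quad v_0^2=3m,\quad b_0^2=3(1-m),&&\tfrac12<m\le1;\\
\text{type II:}&\qquad w_0^2=m,\quad v_0^2=b_0^2=2-m,&&0<m\le2.
\end{align*}

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a stable MOTS that is a bi-axisymmetric three-sphere and satisfies \eqref{eq:DEC}. Then
\[
|\Sigma|\ge2j\quad\text{if }q\le j,\qquad\qquad |\Sigma|\ge q+\frac{j^2}q\quad\text{if }q>j.
\]
If equality holds, then $\chi^+=0$, $\lambda_1(L)=0$, and \eqref{eq:DEC} is an equality. Moreover, in the case of equality:
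\begin{enumerate}
\item[\em(1)] If $q>j$, then $\Sigma$ is a model of type I with $m=q^2/(q^2+j^2)$.
\item[\em(2)] If $0<q\le j$, then $\Sigma$ is a model of type II with $m<2$.
\item[\em(3)] If $q=0$, then $E$ and $B$ vanish identically.
\end{enumerate}
Equality is attained in an Einstein--Maxwell spacetime for all values of $(\cQ,\cJ_1,\cJ_2)$ with $\cJ_1\cJ_2\ne0$, and for all values with $\cJ_1=\cJ_2=0\ne\cQ$.
\end{theorem}

Case (3) is the vacuum equality case of \cite{H}.

\begin{lemma}\label{lem:model}
Up to the signs of $\eta_1$ and $\eta_2$, the metric and fields of $\Sigma$ are in normal form if and only if they are given by \eqref{eq:model}, with the same $m,w_0,v_0,b_0$. In that case $c_1^2|\cJ_1|=c_2^2|\cJ_2|$, and
\begin{equation}\label{eq:charges}
j=\frac{|w_0\sqrt m-v_0b_0|}4\,|\Sigma|,\qquad q=\Big(\frac{m\,v_0^6}{27}\Big)^{1/4}|\Sigma|.
\end{equation}
\end{lemma}

\begin{proof}
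Assume \eqref{eq:normal}, and reverse $\eta_2$ if necessary so that $A_2>0$. Then $y=2\sqrt m\,A_1A_2\sech\tau$, and \eqref{eq:ends} gives
\[
e^{4t_0}=A_1/A_2,\qquad a=8\sqrt m\,(A_1A_2)^{3/2}.
\]
Define $c_1$, $c_2$, and $\theta$ by $c_1c_2=4A_1A_2$, $c_2/c_1=e^{2t_0}$, and $\tan\theta=e^t$. Then
\[
1+\tanh\tau=\frac{2c_1\sin^2\theta}\varrho,\qquad N=\varrho\sin\theta\cos\theta,\qquad\frac{\sech\tau}{2N}=\frac{\sqrt{c_1c_2}}{\varrho^2}.
\]
It follows that $(ds,n_1^\flat,n_2^\flat)=(\varpi^0,\varpi^1,\varpi^2)$, and \eqref{eq:fields} turns \eqref{eq:normal} into \eqref{eq:model}. The substitution can be reversed.

Integrating $b$ gives
\begin{equation}\label{eq:psi}
\psi_1=A_1b_0(1+\tanh\tau),\qquad\psi_2=A_2b_0(1-\tanh\tau),\qquad\psi(n_2)=b_0/\sqrt m.
\end{equation}
Hence
\[
\omega_\infty=4\sqrt m\,A_1A_2v_0,\qquad z_i=4\sqrt m\,A_1A_2A_i\,(w_0\sqrt m-v_0b_0).
\]
The remaining claims follow from \eqref{eq:hats}.
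\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Reversing $\eta_i$ changes the sign of $\cJ_i$, so we may assume that $z_1,z_2\ge0$.

\paragraph{Case 1: $q\le j$.}
Lemma~\ref{lem:cal} with $d=1$ and Proposition~\ref{prop:1d} give $z_1z_2\le a^2$, which is $|\Sigma|\ge2j$. Equality forces equality in both. The first alternative in Lemma~\ref{lem:cal} gives $E=0$ and $B=0$, and in particular $q=0$. By Lemma~\ref{lem:model}, the second gives a model of type II with $m<2$ and $q>0$.

\paragraph{Case 2: $q>j$.}
Put
\[
m=\frac{q^2}{q^2+j^2}\in\big(\tfrac12,1\big],\qquad \bar m=1-m,\qquad\sigma=m-\tfrac12 .
\]
Then $2\bar m+2\sigma=1$, and the inequality to be proved is $\hat q\le ma$.

Let $k$ be given by Lemma~\ref{lem:bal} for this $\sigma$. Let $\bar\psi$ be the mean of $\psi(k)$ with respect to $y^2dt$, and define $x_1,x_2,x_3\ge0$ and $T$ by
\begin{gather*}
x_1^2=I_++\int(\psi(k)-\bar\psi)^2y^2dt,\qquad x_2^2=I\bar\psi^2,\qquad x_3^2=4II_-,\\
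T=\frac14\int\big(|w|^2+v^2\big)dt.
\end{gather*}
Proposition~\ref{prop:1d} says that $\cE+T\le0$. So Lemma~\ref{lem:bal} gives
\begin{equation}\label{eq:budget}
\cG\,e^{T-1-\sigma}\le a^2,\qquad\text{where}\qquad\cG=x_1^2+x_2^2+\sigma x_3^2 .
\end{equation}

We now bound the charges by the same quantities. The pairs
\begin{equation}\label{eq:pair}
\frac y{x_1}\big(k^\flat,\ \bar\psi-\psi(k)\big)\qquad\text{and}\qquad\frac y{\sqrt I}\,(0,1)
\end{equation}
are orthonormal in $L^2(dt)$. Let $r_1$ and $r_2$ be the components of $(w,v)$ along them. Then $r_1^2+r_2^2\le4T$, and \eqref{eq:potentials} gives
\begin{equation}\label{eq:components}
\omega_\infty=r_2\sqrt I,\qquad \kappa z_1+\kappa^{-1}z_2=r_1x_1-r_2\bar\psi\sqrt I .
\end{equation}
We have $\kappa z_1+\kappa^{-1}z_2\ge4\hat\jmath$. By the Cauchy--Schwarz inequality, $I^2\le I_+I_-\le x_1^2I_-$, that is, $I^{3/2}\le\frac12x_1x_3$. Therefore
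\begin{equation}\label{eq:two}
\hat\jmath\le\frac{|r_1|x_1+|r_2|x_2}4,\qquad \hat q^{\,2}\le\frac{|r_2|^3x_1x_3}{6\sqrt3}.
\end{equation}

What remains is a finite-dimensional maximization. Write
\[
(|r_1|,|r_2|)=r(\cos\alpha,\sin\alpha),\qquad(x_1,x_2)=x(\cos\beta,\sin\beta),
\]
with $\alpha,\beta\in[0,\pi/2]$. When $\bar m=0$, powers with exponent zero are to be read as $1$. From \eqref{eq:two},
\begin{equation}\label{eq:product}
\hat\jmath^{\,2\bar m}\hat q^{\,2\sigma}\le r^{1+\sigma}x^{1-\sigma}x_3^\sigma\,H(\alpha,\beta),\qquad
H=\Big(\frac{\cos(\alpha-\beta)}4\Big)^{2\bar m}\Big(\frac{\sin^3\alpha\cos\beta}{6\sqrt3}\Big)^\sigma .
\end{equation}

Define $r_*,x_*>0$ and $\alpha_*,\beta_*\in[0,\pi/2]$ by
\[
r_*(\cos\alpha_*,\sin\alpha_*)=\big(\sqrt{2\bar m},\sqrt{6m}\big),\qquad
x_*(\cos\beta_*,\sin\beta_*)=\big(\sqrt{m/2},\sqrt{3\bar m/2}\big).
\]
Then $r_*^2=4(1+\sigma)$ and $x_*^2=1-\sigma$. The inequality $\xi\le e^{\xi-1}$ for $\xi=T/(1+\sigma)$, and the weighted inequality of arithmetic and geometric means, give
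\begin{equation}\label{eq:radial}
r^{1+\sigma}\le r_*^{1+\sigma}e^{(T-1-\sigma)/2},\qquad x^{1-\sigma}x_3^\sigma\le x_*^{1-\sigma}\sqrt{\cG}.
\end{equation}

The function $H$ has its unique maximum at $(\alpha_*,\beta_*)$. This is clear when $\bar m=0$. When $\bar m>0$, the function $\ln H$ is strictly concave where it is finite. Its critical point equations are
\[
2\bar m\tan(\alpha-\beta)=3\sigma\cot\alpha=\sigma\tan\beta,
\]
and at $(\alpha_*,\beta_*)$ all three expressions equal $\sigma\sqrt{3\bar m/m}$.

At the maximum,
\[
\frac{r_*x_*\cos(\alpha_*-\beta_*)}4=\sqrt{m\bar m},\qquad\frac{r_*^3x_*\sin^3\alpha_*\cos\beta_*}{6\sqrt3}=m^2.
\]
Combining \eqref{eq:budget}, \eqref{eq:product}, and \eqref{eq:radial}, we arrive at
\[
\hat\jmath^{\,2\bar m}\hat q^{\,2\sigma}\le(m\bar m)^{\bar m}m^{2\sigma}a=(\bar m/m)^{\bar m}\,ma.
\]
Since $\hat\jmath^{\,2}=\hat q^{\,2}\bar m/m$, the left side equals $(\bar m/m)^{\bar m}\hat q$. Hence $\hat q\le ma$, as required.

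\paragraph{Equality in Case 2.}
Now Proposition~\ref{prop:1d}, Lemma~\ref{lem:bal}, \eqref{eq:product}, and \eqref{eq:radial} all hold with equality, and $(\alpha,\beta)=(\alpha_*,\beta_*)$. In particular $x_1^2=I_+$, so $\psi(k)$ is constant. Also $r^2=4T=r_*^2$ and $x^2=x_*^2\,\cG$, so that
\[
r_1^2=2\bar m,\qquad r_2^2=6m,\qquad x_1^2=\tfrac12m\,\cG,\qquad x_2^2=\tfrac32\bar m\,\cG.
\]
By Lemma~\ref{lem:bal}, $\eta_1$, $\eta_2$, and $b$ have the form \eqref{eq:normal} with this value of $m$ and with $b_0^2=3\bar m$. Moreover $k$ is a multiple of $n_2$, and $y$ is a multiple of $\sech\tau$.

Since $r^2=4T$, the pair $(w,v)$ lies in the span of \eqref{eq:pair}. So $w$ and $v$ also have the form \eqref{eq:normal}, with $2w_0^2=r_1^2$ and $2v_0^2=r_2^2$. If $\bar m=0$, then $w_0=b_0=0$. If $\bar m>0$, equality in the first bound of \eqref{eq:two} requires $r_1\ge0$ and $r_2\bar\psi\le0$ in \eqref{eq:components}. By \eqref{eq:psi}, this gives $w_0v_0b_0\le0$. Lemma~\ref{lem:model} then shows that $\Sigma$ is a model of type I.

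\paragraph{Sharpness.}
By \eqref{eq:charges}, the models satisfy
\begin{equation}\label{eq:values}
\begin{aligned}
\text{type I:}&\qquad q=m|\Sigma|,&\qquad j&=\sqrt{m(1-m)}\,|\Sigma|,\\
\text{type II:}&\qquad q=\big(m(2-m)^3/27\big)^{1/4}|\Sigma|,& j&=\tfrac12|\Sigma|.
\end{aligned}
\end{equation}
So every model gives equality. Type I realizes all ratios $j/q\in[0,1)$. Type II realizes all ratios $q/j\in[0,1]$, the maximum occurring at $m=\frac12$. The constants $c_1$ and $c_2$ adjust the overall scale and the ratio $|\cJ_1/\cJ_2|$. The signs of the charges can be changed by reversing $\eta_1$, $\eta_2$, or $F$. It remains to see that the models are stable MOTS in Einstein--Maxwell spacetimes, which we verify at the start of Section~\ref{sec:horizons}.
\end{proof}

\begin{remark}
The least area is a $C^1$ but not a $C^2$ function of $(q,j)$ along $q=j$. For $0<q<j$ there are two minimizing models with the same charges, one with $m<\frac12$ and one with $m>\frac12$. Neither feature occurs in four dimensions.
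\end{remark}

\begin{remark}
Passing to the universal cover extends Theorem~\ref{thm:main} to bi-axisymmetric lens spaces. If the fundamental group has order $p$, one replaces $q$ by $\sqrt p\,q$.
\end{remark}

\section{Extremal horizons with charge and rotation}\label{sec:horizons}

We use the following facts, as stated in \cite[Sections 2.1 and 3.2]{CL}; the existence of the Killing field is due to \cite{DL,Co}. A compact cross-section of an extremal Killing horizon in five-dimensional Einstein--Maxwell theory carries a function $\Gamma>0$ and a Killing field $\cK$, possibly zero, which preserves the data and satisfies
\begin{equation}\label{eq:horizon}
\begin{gathered}
R_{ab}=\frac{\cK_a\cK_b}{2\Gamma^2}+\frac{2\nabla_a\nabla_b\sqrt\Gamma}{\sqrt\Gamma}+2B_{ac}B_b{}^c+\frac23\big(E^2-|B|^2\big)\gamma_{ab},\\
\nabla^a(\Gamma B_{ab})=-E\,\cK_b,\qquad \cK^aB_{ab}=-\nabla_b(\Gamma E).
\end{gathered}
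\end{equation}
Conversely, each solution gives an Einstein--Maxwell spacetime, its near-horizon geometry. We choose the sign of $\cK$ so that $X=\cK/(2\Gamma)+\nabla\varphi$, where $\varphi$ depends on the spacelike slice through the cross-section. On a bi-axisymmetric three-sphere, $\cK\in\ft$, and $\Gamma y^2$ is a constant multiple of $\sech^2t$ by \cite[eq.~(3.8)]{CL}.

In any invariant slice, such a cross-section is a MOTS with $\chi^+=0$ and with equality in \eqref{eq:DEC}. The trace of \eqref{eq:horizon} then gives
\[
Q=\frac{\Delta\sqrt\Gamma}{\sqrt\Gamma}+\frac{|\cK|^2}{4\Gamma^2}.
\]
By \eqref{eq:Y}, $L(e^\varphi\sqrt\Gamma)=0$. So $\lambda_1(L)=0$, and the cross-section is stable.

The models of types I and II are cross-sections of the Colling--Liu spacetimes \cite[eqs.~(1.1) and (1.2)]{CL}, respectively. Their coordinates $(y,\psi,\phi)$ are our $(\sin^2\theta,\phi^1,\phi^2)$, and their parameter $q^2$ is our $mc_1c_2$. This completes the proof of Theorem~\ref{thm:main}.

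\medskip

One consequence of the theorem is that a charged bi-axisymmetric extremal three-sphere with the Myers--Perry entropy relation $|\Sigma|=2j$ must be a model of type II. Indeed, \eqref{eq:main} excludes $q>j$. The next result needs no assumption on the area. Recall that the vacuum bi-axisymmetric extremal horizons on $S^3$ form a three-parameter family, which contains the two-parameter family of Myers--Perry horizons \cite{KL1,HI}.

\begin{theorem}\label{thm:MP}
Consider a sequence of solutions $(\gamma,\Gamma,\cK,E,B)$ of \eqref{eq:horizon} on $S^3$, invariant under the standard torus action and with $(E,B)\not\equiv0$. Suppose that it converges smoothly to a solution with $E=0$ and $B=0$. Then the limit is a model of type II with $m=2$. In particular, it is not an extremal Myers--Perry horizon with $|\cJ_1|\ne|\cJ_2|$.
\end{theorem}

We first write \eqref{eq:horizon} in the variables of Section~\ref{sec:stability}. The function $N/(\Gamma y)$ is constant. From now on we put
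\[
k=k^1\eta_1+k^2\eta_2=\frac{N}{\Gamma y}\,\cK\in\ft,\qquad S=v^2-|b|^2.
\]
On the orbit directions, the endomorphism $\mathrm{Ric}-2\nabla^2\sqrt\Gamma/\sqrt\Gamma$ equals $-N^{-2}\ell'$. The orbit components of the first equation in \eqref{eq:horizon}, and the two Maxwell equations, thus give
\begin{equation}\label{eq:system}
\begin{gathered}
w^\sharp=yk,\qquad (v/y)'=-b(k),\qquad(b^\sharp)'=v\,w^\sharp,\\
2\ell'=-w^\sharp\otimes w-b^\sharp\otimes b-\tfrac13S\,\mathrm{Id}.
\end{gathered}
\end{equation}
By smoothness, $\psi_i'=O(e^{-2|t|})$. So the $\eta_2$-component of $b^\sharp$ vanishes at $-\infty$, and its $\eta_1$-component vanishes at $+\infty$. Since $(b^\sharp)'=\omega'k$, we conclude that
\begin{equation}\label{eq:bsharp}
b^\sharp=(\omega-\omega_\infty)\,k^1\eta_1+\omega\,k^2\eta_2 .
\end{equation}

\begin{lemma}\label{lem:identities}
Suppose that $z_1z_2\ne0$, and let $\psi_*=\psi_2/z_2-\psi_1/z_1$. Then
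\begin{equation}\label{eq:identities}
\int S\,\omega\Big(1+\frac{\omega_\infty\psi_1}{z_1}\Big)dt=0,\qquad
\int S\Big(3\omega\psi_*+\frac{\omega_\infty\psi_1}{z_1}\Big)dt=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be the operator \eqref{eq:P} on $\R\oplus\R\oplus\ft^*$. Checking each entry with \eqref{eq:system}, we find
\[
P'+[P,\Omega]=\frac S3\operatorname{diag}(1,-3,\mathrm{Id}),\qquad\text{where}\qquad
\Omega=\begin{pmatrix}h&0&0\\v&0&0\\w&b&0\end{pmatrix}.
\]
Suppose that a column $\xi=(\xi_0,\xi_1,\xi_2)$ and a row $\upsilon=(\upsilon_0,\upsilon_1,\upsilon_2)$ satisfy $\xi'=\Omega\xi$ and $\upsilon'=-\upsilon\Omega$. Then $\upsilon\xi$ is constant, and
\begin{equation}\label{eq:noether}
(\upsilon P\xi)'=\tfrac13S\,(\upsilon\xi-4\upsilon_1\xi_1).
\end{equation}

We use the solutions
\[
\xi=(0,1,\psi),\qquad \xi=(y,\ \omega,\ Z-z_2\,d\phi^2),\qquad
\upsilon=\Big(-\frac{c\,\omega+\zeta(V)}y,\ c-\psi(V),\ V\Big),
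\]
where $c\in\R$ and $V=V^1\eta_1+V^2\eta_2$ satisfy $c\,\omega_\infty+z_1V^1+z_2V^2=0$. All three have bounded norm. Moreover $\upsilon_0$, $|\ell V|$, $v$, $|w|$, and $|b|$ tend to zero at both ends, and hence so does $\upsilon P\xi$. For the two columns, $\upsilon\xi$ equals $c$ and $-z_2V^2$. Integrating \eqref{eq:noether} gives
\[
\int S\big(4\psi(V)-3c\big)dt=0,\qquad\int S\big(4\omega(\psi(V)-c)-z_2V^2\big)dt=0.
\]
The choice $c=1$, $V=-\omega_\infty\eta_1/z_1$ gives the first identity in \eqref{eq:identities}, and also
\[
\int S\,(3+4\omega_\infty\psi_1/z_1)\,dt=0.
\]
The choice $c=0$, $V=\eta_2/z_2-\eta_1/z_1$ gives $\int S\,(4\omega\psi_*-1)\,dt=0$. Eliminating $\int S\,dt$ yields the second identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MP}]
We rescale the Maxwell fields, identify their limit, and insert it into \eqref{eq:identities}.

\paragraph{The limiting Maxwell field.}
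By \eqref{eq:bsharp}, $|B|$ is bounded by a uniform multiple of $\sup|E|$ along the sequence. By \eqref{eq:horizon}, so is $|\nabla E|$. In particular $E\not\equiv0$. Divide $(E,B)$ by $\sup|E|$. A subsequence of the rescaled functions $E$ converges uniformly to a nonzero limit. By \eqref{eq:potentials} and \eqref{eq:bsharp}, the rescaled $v$, $b$, $\omega$, and $\psi$ converge too, and $e^{|t|}(|v|+|b|)$ is uniformly bounded. We keep these letters for the limits.

From here on, $G$, $y$, $k$, and $\zeta$ refer to the vacuum limit. With $D=y^2$, we have
\[
\zeta'=Dk^\flat,\qquad 2\ell'=-D\,k\otimes k^\flat.
\]
The limiting field satisfies \eqref{eq:bsharp}, and $p=v/y$ satisfies
\begin{equation}\label{eq:linear}
\omega'=Dp,\qquad p'=-\langle k,b^\sharp\rangle.
\end{equation}

A solution of this linear system with $p$ bounded and $\omega(-\infty)=0$ is determined by $p(-\infty)$ and $\omega_\infty$. Indeed, if both vanish, then $p'=-|k|^2\omega$. So the supremum of $|p|$ on $(-\infty,t]$ is at most $O(e^{2t})$ times itself, and $p\equiv0$. The space of solutions thus has dimension at most two.

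On the other hand, each $V\in\ft$ gives the familiar test field associated with a Killing vector,
\begin{equation}\label{eq:test}
\psi=V^\flat,\qquad b^\sharp=2\ell V,\qquad p=-\langle k,V\rangle,\qquad\omega=-\zeta(V).
\end{equation}
It satisfies the Maxwell equations in \eqref{eq:system}, and hence \eqref{eq:bsharp} and \eqref{eq:linear}. So the limiting field is \eqref{eq:test} for some $V\ne0$. For this field,
\[
S=D\langle k,V\rangle^2-4|\ell V|^2=-(|V|^2)''.
\]

\paragraph{The vacuum limit.}
Apply \eqref{eq:bsharp} to \eqref{eq:test}, first with $V=\eta_1$ and $t\to-\infty$, then with $V=\eta_2$ and $t\to+\infty$. This gives
\[
k^1z_1=k^2z_2=2.
\]
In particular $z_1z_2\ne0$, and $\rho:=|k|^2$ is positive on all of $S^3$. Put $\rho_0=\rho(-\infty)$ and $k^*=k^2\eta_2-k^1\eta_1$.

The trace of the equation for $\ell$, and the definition of $h$, give
\[
h'=-\tfrac12D\rho,\qquad D'=2hD.
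\]
So $h$ decreases from $1$ to $-1$, and $\zeta(k)=2(1-h)$. For $V=k^*$ we have $\omega_\infty=0$ and $p(-\infty)=-\rho_0$. The pair $(p,\omega)=-\rho_0(h,D/2)$ solves \eqref{eq:linear} with the same data, so the two solutions agree. Together with \eqref{eq:bsharp}, this gives
\begin{equation}\label{eq:vacuum}
\langle k,k^*\rangle=\rho_0h,\qquad 2\ell k^*=-\tfrac12\rho_0D\,k,\qquad 2\ell k=2hk-2k^*.
\end{equation}
It follows that $\rho'=2h(\rho-\rho_0)$. Hence there is a constant $\delta$ with
\begin{equation}\label{eq:delta}
\rho=\rho_0-\delta D,\qquad h^2=1-\tfrac12\rho_0D+\tfrac14\delta D^2 .
\end{equation}
With respect to the zero $t_0$ of $h$, the function $h$ is odd, while $D$ and $\rho$ are even. We shall show that $\delta=0$.

\paragraph{The first identity.}
Lemma~\ref{lem:identities} applies far enough along the sequence. After rescaling, its first identity converges to $\int S\omega\,dt=0$. Integrating by parts, this reads
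\[
\int D\,\langle k,V\rangle\,(|V|^2)'\,dt=0.
\]
Write $V=\kappa_1k+\kappa_2k^*$. By \eqref{eq:vacuum} and \eqref{eq:delta},
\[
\langle k,V\rangle=\kappa_1\rho+\kappa_2\rho_0h,\qquad
(|V|^2)'=-\big(2\delta\kappa_1^2+\tfrac12\rho_0^2\kappa_2^2\big)hD-\kappa_1\kappa_2\rho_0\rho D.
\]
The odd terms integrate to zero, and $\int h^2D^2dt=\frac14\int h(D^2)'dt=\frac18\int\rho D^3dt$. We are left with
\[
\kappa_2\int\rho D^2\Big(\kappa_1^2\,\frac{3\rho+\rho_0}4+\kappa_2^2\,\frac{\rho_0^2D}{16}\Big)dt=0.
\]
The integral is positive, so $\kappa_2=0$.

\paragraph{The second identity.}
This identity is homogeneous in the Maxwell field for fixed $z_1,z_2$, so it passes to the limit, and we may take $V=k$. Then
\[
S=-\rho'',\qquad\omega=-2(1-h),\qquad\frac{\psi_1}{z_1}=\frac{\rho-\rho_0h}4,\qquad\psi_*=\frac{\rho_0h}2.
\]
Discarding the odd terms, we get $\int\rho''(3\rho_0h^2-\rho)\,dt=0$. An integration by parts turns this into
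\begin{equation}\label{eq:last}
\delta\int h^2D^2\,(3\rho_0\rho-2\delta)\,dt=0 .
\end{equation}
This excludes $\delta<0$.

Suppose that $\delta>0$. The quadratic in \eqref{eq:delta} has the real root $D_0=D(t_0)$, so $4\delta\le\rho_0^2$. On each side of $t_0$, the measure $h^2D^2dt$ equals $\frac12|h|D\,dD$ on $(0,D_0)$. Since $|h|$ decreases with $D$, the mean of $D$ in this measure is at most $\frac23D_0$. The function $\rho$ is affine in $D$ and positive at $D_0$, so $\rho\ge\rho_0(1-D/D_0)$. Its mean is therefore at least $\rho_0/3$. The mean of $3\rho_0\rho-2\delta$ is then at least $\rho_0^2-2\delta>0$, which contradicts \eqref{eq:last}. Hence $\delta=0$.

\paragraph{Conclusion.}
Now $\rho\equiv\rho_0$ and $h=-\tanh(t-t_0)$. Integrating \eqref{eq:vacuum} gives $|k^*|^2=\frac12\rho_0(1+h^2)$. This determines $G$, which is of the form \eqref{eq:normal} with $m=2$ and $n_2=\pm k/|k|$. Also $|w|^2=D\rho=2\sech^2(t-t_0)$. By Lemma~\ref{lem:model}, the limit is a model of type II with $m=2$.

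For this model, $\Gamma$ is a multiple of $(\cosh t_0-\sinh t_0\tanh t)^2$. On an extremal Myers--Perry horizon with unequal spins, $\Gamma$ is instead a nonconstant affine function of $\tanh t$ \cite{KL1}. This proves the last assertion.
\end{proof}

\begin{remark}
Theorem~\ref{thm:MP} applies to any family of extremal five-dimensional Einstein--Maxwell black holes with smooth bi-axisymmetric spherical horizons. If the spins are fixed and unequal and the charge tends to zero, the horizons cannot converge smoothly to the Myers--Perry horizon.

We have not classified all bi-axisymmetric solutions of \eqref{eq:horizon}. For example, the type I formulas with $m<\frac12$ also give solutions \cite{CL}, but by \eqref{eq:values} they do not minimize area. We do not know whether there are other non-minimizing solutions on $S^3$.
\end{remark}

\end{document}
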